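\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\rem}{\medskip\noindent{\it Remark.}\quad}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sing}{Sing}

\title{\bf Determinant solutions of the $sl_N$ qKZ equation\\ at level zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Takeyama's simplified integral formula for the rational $sl_N$ quantum Knizhnik--Zamolodchikov equation at level zero to arbitrary fundamental representations and to non-singlet weights. We find all linear relations among the solutions, unless every representation is self-conjugate. For singlets in $V^{\otimes Nm}$, $N\ge3$, the solutions span a space of dimension $\binom{Nm-2}{m-1}$. We represent this space by determinants of size $m-1$, in place of Smirnov's size $(N-1)m-1$. For vector representations we determine all weights admitting a determinant formula, and we prove that the singlet formula is unique.
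\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the rational quantum Knizhnik--Zamolodchikov (qKZ) equation associated with $sl_N$ at level zero, which governs form factors of the $SU(N)$ invariant Thirring model. We study those solutions which can be written through determinants of one-fold integrals.

Let us recall what is known for singlets in $V^{\otimes n}$, where $V$ is the vector representation and $n=Nm$. The nested Bethe ansatz \cite{TV,BFK} uses $N(N-1)m/2$ coupled summations or integrations. Takeyama \cite[Theorem 5.2]{Tak}, adapting a method of Nakayashiki for the differential equation, replaced the inner integrals by a special solution of the $sl_{N-1}$ equation at level one. His formula has $(N-1)m$ integrations, coupled only through a rational function. After one integration it becomes Smirnov's determinant of size $(N-1)m-1$ \cite{S1}, whose quasiclassical limit is studied in \cite{N}. For $N=2$ these integrals give all solutions \cite{NPT,Tar}. For $N>2$ only an upper bound for the dimension of their span is given in \cite{Tak}. The difficulty of treating general fundamental representations is also pointed out there, and a single factor of higher rank is handled by taking residues.

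We consider singular vectors of weight $\lambda=(\lambda_1,\dots,\lambda_N)$ in
$\wedge^{l_1}V\otimes\cdots\otimes\wedge^{l_n}V$, under one of the conditions
\[
({\rm A})\quad \lambda_2-\lambda_N\le1,\qquad\qquad
({\rm A}^*)\quad \lambda_1-\lambda_{N-1}\le1 .
\]
Our results are the following.

\begin{enumerate}
\item For arbitrary $l_1,\dots,l_n$ there is a simplified integral formula, with $n-\lambda_1$ integrations under (A) and with $\lambda_N$ integrations under (A$^*$) (Theorem \ref{main}).

\item Suppose that some $l_j\ne N/2$. Under (A) the solutions span a space of dimension $\binom{n-1}{\lambda_1-1}$ if $\lambda$ is not a singlet weight, and of dimension $\binom{n-2}{m-1}$ if $\lambda=(m^N)$. We give all the relations (Theorem \ref{rank}). For example, for $N=3$ and $m=2,3,4$, Takeyama's solutions span $4,21,120$ of the $5,42,462$ singlet dimensions.

\item The space of Takeyama's solutions is spanned by explicit determinants of size $m-1$ (Theorem \ref{dual}). Thus the number of integrations does not depend on $N$. For $2N$ particles a single integral suffices.

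\item For vector representations and $N\ge3$, a determinant formula of weight $\lambda$ exists if and only if (A) or (A$^*$) holds. In the singlet case, no other choice of the rational coefficients or of the number of integrations in Takeyama's formula gives a new solution (Theorem \ref{converse}).
\end{enumerate}

The construction in 1 follows that of \cite{Tak}, with the level one solutions of Rim\'anyi, Tarasov, Varchenko and Zinn-Justin \cite{RTVZ} as the input. Result 3 comes from a duality between the one-fold integrals with exponents $-1/N$ and $1/N$. For $N=2$ a duality of this kind is expressed by Smirnov's deformed Riemann bilinear relation \cite{S2}. For 2 and 4 we use the monodromy of the quasiclassical limit. The list of weights in 4 has an algebraic counterpart in Loubert's classification of homomorphisms to hook Specht modules \cite{L}; our proof does not use it.

We also state what is left open. If all $l_j=N/2$, the dimension formula is false for $N=2$, and we do not decide it for even $N\ge4$. Uniqueness is proved only for $\lambda_1-\lambda_N\le1$. The residue axioms for form factors are not considered.

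The paper is organized as follows. Section 2 fixes the equation, and Section 3 introduces the weight functions. Results 1--4 are proved in Sections 4--7. The proofs of some auxiliary statements are collected in Section 8.

\section{The qKZ equation}

Fix $N\ge2$ and $\hbar$ with ${\rm Im}\,\hbar<0$, and set $p=N\hbar$. Let $V=\oplus_{r=0}^{N-1}\C v_r$. The raising operators act by $E_rv_s=\delta_{rs}v_{s-1}$. With $P$ the permutation operator, set
\[
R(z)=\frac{z+\hbar P}{z+\hbar},\qquad \check R(z)=PR(z).
\]
Let $l=(l_1,\dots,l_n)$, $1\le l_j\le N-1$, and $d=\sum l_j$. We regard $V^l=\otimes_j\wedge^{l_j}V$ as a subspace of $V^{\otimes d}$. For a partition $\lambda=(\lambda_1,\dots,\lambda_N)$ of $d$ with $\lambda_1\le n$, let $\Sing_\lambda\subset V^l$ be the space of vectors of $gl_N$ weight $\lambda$ killed by all $E_r$.

The variables $\beta_1,\dots,\beta_n$ are always generic. Set
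\[
a_j=\beta_j-\tfrac12(l_j-1)\hbar,\qquad b_j=a_j+l_j\hbar .
\]
To the $j$-th particle we attach the \emph{string} $b_j-\hbar,\,b_j-2\hbar,\dots,a_j$. Writing the strings one after another, we get a sequence $\gamma=(\gamma_1,\dots,\gamma_d)$. Its members other than the $a_j$ are called \emph{inner points} and are denoted by $x_1,\dots,x_{d-n}$.

Moving the $j$-th string past the next one gives a product of operators $\check R(\gamma_s-\gamma_t)$. Since $\check R(\hbar)=(1+P)/2$, the Yang--Baxter equation shows that this product maps $\wedge^{l_j}V\otimes\wedge^{l_{j+1}}V$ to $\wedge^{l_{j+1}}V\otimes\wedge^{l_j}V$. We write its restriction as $PR_{j,j+1}(\beta_j-\beta_{j+1})$. This is the fused $R$-matrix of \cite{KRS}. The qKZ equation at level zero is
\begin{equation}\label{qKZ}
\begin{split}
\psi(\dots,\beta_j+p,\dots)={}&R_{j,j-1}(\beta_j-\beta_{j-1}+p)\cdots R_{j,1}(\beta_j-\beta_1+p)\\
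&\times R_{j,n}(\beta_j-\beta_n)\cdots R_{j,j+1}(\beta_j-\beta_{j+1})\,\psi(\beta).
\end{split}
\end{equation}
The dimension of a space of solutions is taken over $p$-periodic meromorphic functions. It equals the dimension of the span of their values at a generic point.

For a $V^{\otimes d}$-valued function of independent variables $\gamma_t$, the \emph{exchange relation} is
\begin{equation}\label{exch}
\psi(\dots,\gamma_{t+1},\gamma_t,\dots)=\check R_{t,t+1}(\gamma_t-\gamma_{t+1})\psi(\gamma).
\end{equation}
In components, with only two positions displayed, it reads
\begin{equation}\label{inv}
\psi_{ba}(x,y)=\frac{(x-y+\hbar)\psi_{ab}(y,x)-\hbar\,\psi_{ab}(x,y)}{x-y}.
\end{equation}
Hence one component determines all components of the same weight, with coefficients that are regular when the $\gamma_t$ are distinct.

We will use charge conjugation. The diagram automorphism of $sl_N$ replaces $l_j$ by $N-l_j$ and $\lambda$ by $\lambda^*=(n-\lambda_N,\dots,n-\lambda_1)$. As is well known, it changes the fused $R$-matrices only by rational scalar factors \cite{KRS,S1}. These are removed by multiplying $\psi$ by a product of gamma functions. Conjugation interchanges (A) and (A$^*$).

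\section{Weight functions}

Until the end of Section 6 we assume (A). Set
\[
\ell=d-\lambda_1,\qquad k=n-\lambda_1 .
\]
From $d\ge2\lambda_2+(N-2)(\lambda_2-1)$ we get
\begin{equation}\label{degree}
\lambda_2-1<d/N.
\end{equation}
Let $V'=\oplus_{r=1}^{N-1}\C v_r$. We need the following solution at level one.

\begin{prop}[\cite{RTVZ}]
There is a polynomial $G(\alpha_1,\dots,\alpha_\ell)$ with values in the singular vectors of weight $(\lambda_2,\dots,\lambda_N)$ in $(V')^{\otimes\ell}$ such that
\begin{align}
&G(\dots,\alpha_{a+1},\alpha_a,\dots)=-\frac{(\alpha_a-\alpha_{a+1})P_{a,a+1}+\hbar}{\alpha_a-\alpha_{a+1}-\hbar}\,G(\alpha),\label{G1}\\
&G_{\epsilon_\ell,\epsilon_1,\dots,\epsilon_{\ell-1}}(\alpha_\ell+p,\alpha_1,\dots,\alpha_{\ell-1})=(-1)^{\ell-1}G_{\epsilon_1,\dots,\epsilon_\ell}(\alpha),\label{G2}\\
&G_\epsilon(\alpha)=\prod_{a<b,\ \epsilon_a=\epsilon_b}(\alpha_a-\alpha_b-\hbar)\qquad\text{if }\ \epsilon_1\le\dots\le\epsilon_\ell .\label{G3}
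\end{align}
\end{prop}

This is the polynomial $I_{(\lambda_2,\dots,\lambda_N)}$ of \cite{RTVZ} for $gl_{N-1}$, with $h=-\hbar$. Given (\ref{G1}), relation (\ref{G2}) is equivalent to the level one qKZ equation proved there. For $N=2$, $G$ is the product (\ref{G3}). By (\ref{G1}), all components are obtained from (\ref{G3}) by permutations and divided differences. Hence $G$ has degree at most $\lambda_2-1$ in each variable.

For independent variables $\gamma_1,\dots,\gamma_d$ set
\[
e_t(\alpha)=\prod_{s\le t}\frac{\alpha-\gamma_s-\hbar}{\alpha-\gamma_s},\qquad
u_t(\alpha)=\frac{e_{t-1}(\alpha)}{\alpha-\gamma_t},\qquad
(Df)(\alpha)=f(\alpha+p)e_d(\alpha)-f(\alpha).
\]
Note that $e_t-e_{t-1}=-\hbar u_t$. For $J\in\{0,\dots,N-1\}^d$, let $t_1<t_2<\cdots$ be the positions of the non-zero entries, and put $\bar J=(J_{t_1},J_{t_2},\dots)$. Define $w=\sum_Jw_Jv_J$, summed over $J$ of weight $\lambda$, by
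\begin{equation}
w_J=\Skew\Big(\prod_{a=1}^\ell u_{t_a}(\alpha_a)\,G_{\bar J}(\alpha_1,\dots,\alpha_\ell)\Big).
\end{equation}
Here $v_J=v_{J_1}\otimes\dots\otimes v_{J_d}$, and $\Skew$ is the alternating sum over permutations of the $\alpha_a$. We identify skew-symmetric functions with elements of exterior powers of spaces of functions of one variable.

\begin{lem}\label{wlem}
The function $w$ satisfies (\ref{exch}), and $E_rw=0$ for $r\ge2$. Moreover
\begin{equation}\label{E1}
-\hbar(E_1w)_J=\Skew\Big(\prod_{a=1}^{\ell-1}u_{t_a}(\alpha_{a+1})\,D_{\alpha_1}G_{1,\bar J}(\alpha_1,\dots,\alpha_\ell)\Big).
\end{equation}
\end{lem}

The proof is in Section \ref{s81}.

In the singlet case $\lambda=(m^N)$ we need one more formula. Divide $\{1,\dots,d\}$ into $N$ consecutive blocks of length $m$. Let $L_r(\alpha)$ be the product of $\alpha-\gamma_t$ over the $r$-th block, and set
\[
(D_rf)(\alpha)=f(\alpha)e_{rm}(\alpha)-f(\alpha-\hbar)e_{(r-1)m}(\alpha).
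\]
Since $p=N\hbar$, we have
\begin{equation}\label{tele}
D_rL_r=0,\qquad Df=\sum_{r=1}^ND_r\big(f(\alpha+r\hbar)\big).
\end{equation}
We write $\doteq$ for equality up to a non-zero constant factor. The Izergin--Korepin identity \cite{I}, in the form used in \cite{NPT} and \cite[Section 8.1]{Tak}, is
\begin{multline*}
\Skew\Big(\prod_{a=1}^mu_a(\alpha_a)\prod_{a<b}(\alpha_a-\alpha_b-\hbar)\Big)\\
\doteq\frac{1}{\prod_{a<b\le m}(\gamma_a-\gamma_b)}\det\Big[\frac{L_1(\alpha_a-\hbar)}{(\alpha_a-\gamma_b)(\alpha_a-\gamma_b-\hbar)}\Big]_{a,b=1}^m .
\end{multline*}
The matrix entries are the values of $-\hbar^{-1}D_1\big(L_1/(\alpha-\gamma_b)\big)$. So the right hand side is $\doteq\bigwedge_{a=0}^{m-1}D_1\alpha^a$. Applying this to each of the first $s$ blocks, we get
\begin{equation}\label{IK}
U_s:=\bigwedge_{r=1}^s\bigwedge_{a=0}^{m-1}D_r\alpha^a\doteq
\Skew\Big(\prod_{a=1}^{sm}u_a(\alpha_a){\prod_{a<b}}'(\alpha_a-\alpha_b-\hbar)\Big),
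\end{equation}
where the prime means that $a,b$ lie in the same block. In particular, by (\ref{G3}),
\begin{equation}\label{ext}
w_{J^0}\doteq U_{N-1},\qquad J^0=(1^m,2^m,\dots,(N-1)^m,0^m).
\end{equation}

\section{Integral formula for fundamental representations}

Now let $\gamma$ be the sequence of strings. Set
\[
\phi(\alpha)=\prod_{j=1}^n\frac{\Gamma((\alpha-b_j)/p)}{\Gamma((\alpha-a_j)/p)},\qquad\text{so that}\qquad
\frac{\phi(\alpha+p)}{\phi(\alpha)}=e_d(\alpha)=\prod_{j=1}^n\frac{\alpha-b_j}{\alpha-a_j}.
\]
By the Stirling formula, $\phi(\alpha)\sim(\alpha/p)^{-d/N}$ away from the direction of $-p$.

Let $\cW$ be the space of \emph{deformed cycles}
\[
W(\alpha)=\frac{\sum_{s=0}^nc_s\,e^{2\pi is\alpha/p}}{\prod_{j=1}^n(1-e^{2\pi i(\alpha-a_j)/p})},
\]
where the $c_s$ are $p$-periodic functions of $\beta$. Let $\cW_0$ be the subspace $c_0=c_n=0$. Its elements decay exponentially as $\alpha\to\pm\infty$.

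Let $C$ be a deformation of the real axis with the points $b_j-p\Z_{\ge0}$ above it and the points $a_j+p\Z_{\ge0}$ below it. For a polynomial $f$, the contours $C$ and $C+p$ separate the poles of $\phi fW$ in the same way. Therefore
\begin{equation}\label{stokes}
\int_C\phi\,(Df)\,W\,d\alpha=p\,\big[\phi fW\big]_{-\infty}^{+\infty}\qquad\text{if $\deg f\le d/N$ or $W\in\cW_0$}.
\end{equation}
This vanishes if $\deg f<d/N$ or $W\in\cW_0$.

Since $\ell=k+(d-n)$, we may define
\[
w^l(\alpha_1,\dots,\alpha_k)=\res_{\alpha_{k+1}=x_1}\cdots\res_{\alpha_\ell=x_{d-n}}w .
\]
By skew-symmetry $w^l$ is regular at the inner points. Thus in each variable it has at most simple poles at the $a_j$, and it is $O(\alpha^{\lambda_2-2})$ at infinity.

\begin{thm}\label{main}
Assume {\rm(A)}. For $W\in\cW^{\otimes k}$ the integral
\begin{equation}\label{sol}
\psi_W=\prod_{s=1}^{d-n}\phi(x_s)\int_{C^k}w^l(\alpha_1,\dots,\alpha_k)\,W(\alpha_1,\dots,\alpha_k)\prod_{a=1}^k\phi(\alpha_a)\,d\alpha_a
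\end{equation}
converges and is a $\Sing_\lambda$-valued solution of (\ref{qKZ}). Under {\rm(A$^*$)}, charge conjugation gives solutions with $\lambda_N$ integrations.
\end{thm}

\rem
For $l_1=\dots=l_n=1$ and $\lambda=(m^N)$ this is \cite[Theorem 5.2]{Tak}. The residues in $w^l$ are an algebraic version of the bound state residues of \cite{S1} and \cite[Section 7]{Tak}.

\begin{proof}
Convergence follows from (\ref{degree}).

Let $\gamma_t$ be an inner point, so that $\gamma_t=\gamma_{t+1}+\hbar$. By (\ref{exch}), $\frac12(1+P_{t,t+1})w$ is the weight function with $\gamma_t$ and $\gamma_{t+1}$ interchanged. In that order none of the functions $u_s$ has a pole at $\gamma_t$. Hence $(1+P_{t,t+1})w^l=0$, and $w^l$ takes values in $V^l$.

We may assume $W=W_1\otimes\dots\otimes W_k$. Consider the $\ell$ functionals
\begin{equation}\label{fun}
F\mapsto\int_CFW_a\,d\alpha\quad(1\le a\le k),\qquad
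F\mapsto\sum_{\nu\in\Z}\res_{x_s+\nu p}F\quad(1\le s\le d-n).
\end{equation}
Since $l_j<N$, the function $\phi$ is regular on $x_s+p\Z$. So $\psi_W$ is the value of the tensor product of these functionals on $w\prod_{a=1}^\ell\phi(\alpha_a)$. By skew-symmetry, this value does not change when $C$ is moved across points of $x_s+p\Z$.

Each functional kills $\phi\,Df$ if $\deg f<d/N$. For the integrals this is (\ref{stokes}); for the residues it holds because $Df$ has no pole at inner points. So Lemma \ref{wlem} and (\ref{degree}) give $\psi_W\in\Sing_\lambda$.

The same definition makes sense for any ordering of the particles, the functionals being kept fixed. By (\ref{exch}), interchanging two neighbouring particles multiplies $\psi_W$ by the fused operator $PR$. To obtain (\ref{qKZ}), it remains to prove the following: moving the last particle to the front and replacing $\beta_n$ by $\beta_n+p$ only permutes the tensor factors of $\psi_W$.

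Mark the new objects by a prime. We have $\phi'=\phi\cdot(\alpha-a_n-p)/(\alpha-b_n-p)$, and hence
\begin{equation}\label{rot}
\begin{aligned}
\phi'u'_{t+l_n}&=\phi u_t&&(t\le d-l_n),\\
(\phi'u'_t)(\alpha+p)&=(\phi u_{d-l_n+t})(\alpha)&&(t\le l_n).
\end{aligned}
\end{equation}
Suppose that $J$ has $s$ non-zero entries in the last string, and put $F=G_{\bar J}\prod_a(\phi u_{t_a})(\alpha_a)$. Apply (\ref{rot}), and apply (\ref{G2}) $s$ times. The sign $(-1)^{s(\ell-1)}$ is that of the cyclic permutation of the variables, so
\[
w'_{J'}\prod_a\phi'(\alpha_a)=\Skew F(\alpha_1,\dots,\alpha_{\ell-s},\alpha_{\ell-s+1}-p,\dots,\alpha_\ell-p).
\]
The residue functionals are invariant under the shift. For $t\le d-l_n$, the function $\phi u_tW_a$ is regular at $a_n$ and $b_n+p$, so $C'$ may be replaced by $C$. For $t>d-l_n$, it is regular at $b_j$ and $a_j-p$ for all $j<n$, so $C'-p$ may be replaced by $C$. This proves the assertion.
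\end{proof}

\section{The space of solutions}

The solution $\psi_W$ depends only on the image of $W$ in $\wedge^k\cW$. Set
\[
W_*=\prod_{j=1}^n\frac{1-e^{2\pi i(\alpha-b_j)/p}}{1-e^{2\pi i(\alpha-a_j)/p}},\qquad
\mathcal N=1\wedge(\wedge^{k-1}\cW)+W_*\wedge(\wedge^{k-1}\cW).
\]

\begin{thm}\label{rank}
Assume {\rm(A)}, and assume that $l_j\ne N/2$ for some $j$.

{\rm(i)} If $\lambda_1>\lambda_N$, the kernel of $W\mapsto\psi_W$ on $\wedge^k\cW$ is $\mathcal N$. The solutions (\ref{sol}) span a space of dimension $\binom{n-1}{\lambda_1-1}$.

{\rm(ii)} If $\lambda=(m^N)$, the kernel is $\mathcal N+\wedge^k\cW_0$. The dimension is $\binom{n-2}{m-1}$.
\end{thm}

The rest of this section is devoted to the proof.

\subsection{One-fold integrals}

Let $\cF$ be the space of rational functions of $\alpha$ with at most simple poles at $a_1,\dots,a_n$ and no other finite poles. Let $\cF'$ be the subspace of those which are $o(\alpha^{d/N-1})$.

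The map $D:\C[\alpha]\to\cF$ is injective, because $\phi f$ cannot be $p$-periodic for $f\ne0$. It lowers the degree by exactly one, unless $\deg f=d/N$, in which case it lowers the degree further. It follows that $\dim\cF/D\C[\alpha]=n-1$. Set
\begin{equation}\label{onefold}
g_j(\alpha)=\frac1{\alpha-a_j}\prod_{i<j}\frac{\alpha-b_i}{\alpha-a_i},\qquad
I_j[W]=\int_C\phi\,g_jW\,d\alpha .
\end{equation}
Since $D1=-\hbar\sum l_jg_j$, the vector $I[W]$ lies in
\[
B=\Big\{I\in\C^n:\ \sum l_jI_j=0\Big\}.
\]
Reducing the polynomial parts, we identify $\cF'/\{Df:\deg f<d/N\}$ with $B^*$, the class of $g_j$ being the $j$-th coordinate. If $d=Nm$, let $B_0\subset B$ be the hyperplane annihilated by $D\alpha^m$. If $N\nmid d$, put $B_0=B$. In both cases $B_0^*$ is the image of $\cF'$ in $\cF/D\C[\alpha]$.

\begin{lem}\label{periods}
The map $I:\cW\to B$ is surjective, its kernel is spanned by $1$ and $W_*$, and $I[\cW_0]=B_0$.
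\end{lem}

The proof is in Section \ref{s81}.

When neighbouring particles $i$ (on the left) and $j$ are interchanged, their functions change by
\begin{equation}\label{gex}
g_i\mapsto g_i+\frac{l_j\hbar\,(g_j-g_i)}{b_i-a_j},\qquad
g_j\mapsto g_j+\frac{l_i\hbar\,(g_i-g_j)}{b_i-a_j}.
\end{equation}
When the last particle is moved to the front with $\beta_n\to\beta_n+p$, the integrals $I_j$ are permuted cyclically, as in (\ref{rot}). Hence $I[W]$ solves a rational difference system on $B$, of the same shape as (\ref{qKZ}).

By (\ref{degree}), the components of $w^l$ lie in $\wedge^k\cF'$. Their classes in $\wedge^kB^*$ define a linear map $T:\wedge^kB\to\Sing_\lambda$, rational in $\beta$, such that
\begin{equation}\label{T}
\psi_{W_1\otimes\dots\otimes W_k}=\prod_s\phi(x_s)\cdot T\big(I[W_1]\wedge\dots\wedge I[W_k]\big).
\end{equation}
By Lemma \ref{periods} and Theorem \ref{main}, $\prod_s\phi(x_s)\,T$ intertwines the system on $\wedge^kB$ with (\ref{qKZ}). In particular $\ker T$ is an invariant subbundle, and so is $\wedge^kB_0$.

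\begin{lem}\label{nonzero}
We have $T\ne0$. Moreover $T$ vanishes on $\wedge^kB_0$ if and only if $\lambda_1=\lambda_N$.
\end{lem}

\begin{proof}
Consider the indices $J$ whose zeros stand at the last sites of the strings $k+1,\dots,n$. Take the residue of $w_J$ at $\alpha_a=\gamma_{t_a}$, $1\le a\le\ell$. Since $u_t$ is regular at $\gamma_s$ for $s>t$, only the identity permutation contributes. We get a non-zero multiple of $G_{\bar J}(\gamma_{t_1},\dots,\gamma_{t_\ell})$.

The arguments of $G$ form strings of length at most $N-1$. Colour them cyclically by $1,\dots,N-1$. The colours then have multiplicities $\lambda_2,\dots,\lambda_N$ and are distinct in each string. Rearrange the colours increasingly inside each string. The arguments can now be sorted by colour using only transpositions between different strings, for which (\ref{G1}) is regular. At the sorted point the product (\ref{G3}) is non-zero. Hence $G(\gamma_{t_1},\dots,\gamma_{t_\ell})\ne0$, and $w^l_J\ne0$ for one of our indices $J$.

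Only $u_t$ and $u_{t+1}$ have a pole at an inner point $\gamma_t$. So the residues defining $w^l_J$ use up all the variables attached to the strings $k+1,\dots,n$. Thus $w^l_J\in\wedge^k\cF_k$, where $\cF_k\subset\cF'$ consists of the functions regular at $a_{k+1},\dots,a_n$.

Suppose that $0\ne Df\in\cF_k$. Then $f(a_j+p)=0$ for $j>k$, whence
\[
d/N\le\lambda_1\le\deg f\le d/N .
\]
Therefore $\cF_k$ always embeds in $B^*$, and it embeds in $B_0^*$ if $\lambda_1>\lambda_N$. This proves the two non-vanishing statements.

Now let $\lambda=(m^N)$ and $f(\alpha)=L_N(\alpha-p)$. By (\ref{tele}),
\[
Df=\sum_{r<N}D_r\big(f(\alpha+r\hbar)-L_r\big),
\]
and the arguments of the $D_r$ have degree less than $m$. So (\ref{ext}) is divisible by $Df$ in the exterior algebra. This is the mechanism of the one-time integration in \cite{NPT,Tak}. The same holds for any ordering of the $\gamma_t$. By (\ref{inv}), every $w_J$ is a sum of terms divisible by elements of $D\C[\alpha]$. If all $W_a\in\cW_0$, every functional (\ref{fun}) kills $\phi\,D\C[\alpha]$. Hence $T$ vanishes on $\wedge^kB_0$.
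\end{proof}

\subsection{Quasiclassical limit}\label{s52}

Consider a rational system $Y(\dots,\beta_j+p,\dots)=K_jY$ with
\[
K_j(\beta/\varepsilon)=1+\varepsilon pA_j(\beta)+O(\varepsilon^2).
\]
Its \emph{limit} is the system $\partial_jY=A_jY$.

If $U(\beta)$ is an invariant rational subbundle, then $\lim_{\varepsilon\to0}U(\beta/\varepsilon)$ is an invariant subbundle of the limit, of the same rank. Indeed, if $v(\beta,\varepsilon)$ is a section of $U(\beta/\varepsilon)$ regular at $\varepsilon=0$, then so is
\[
(\varepsilon p)^{-1}\big(K_j(\beta/\varepsilon)^{-1}v(\dots,\beta_j+\varepsilon p,\dots)-v\big),
\]
and its value at $\varepsilon=0$ is $(\partial_j-A_j)v$. Similarly, expanding to first order in $\varepsilon$ shows that the leading homogeneous term of a rational intertwiner is an intertwiner of the limits.

By (\ref{gex}), the limit of the system on $B$ is
\begin{equation}\label{GM}
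\partial_iI_j=\mu_i\,\frac{I_i-I_j}{\beta_i-\beta_j}\quad(i\ne j),\qquad\sum_j\mu_jI_j=0,\qquad\mu_j=l_j/N .
\end{equation}
We denote its monodromy representation of the pure braid group by $\mathbb B$. The limit of $B_0$ gives a subrepresentation $\mathbb B_0$.

\begin{lem}\label{mono}
Suppose that some $l_j\ne N/2$. Then the only subrepresentations of $\wedge^k\mathbb B$ are $0$, $\wedge^k\mathbb B_0$ and $\wedge^k\mathbb B$. All its endomorphisms are scalar.
\end{lem}

The proof is in Section \ref{s82}.

\begin{proof}[Proof of Theorem \ref{rank}]
By Lemma \ref{mono}, every non-zero proper invariant subbundle of $\wedge^kB$ has the same rank as $\wedge^kB_0$.

In case (ii), Lemma \ref{nonzero} therefore gives $\ker T=\wedge^kB_0$. The rank of $T$ is $\binom{n-2}{k-1}=\binom{n-2}{m-1}$.

In case (i), Lemma \ref{nonzero} gives $\ker T\cap\wedge^kB_0=0$. If $\ker T\ne0$, it follows that $\wedge^kB=\ker T\oplus\wedge^kB_0$. The leading term of the projection onto $\ker T$ is then a non-zero, non-invertible endomorphism of $\wedge^k\mathbb B$. This contradicts Lemma \ref{mono}, so $T$ is injective.

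The description of the kernels in $\wedge^k\cW$ follows from Lemma \ref{periods}.
\end{proof}

\section{Reduction to $m-1$ integrations}

In this section $l_j=1$, $n=Nm$ and $\lambda=(m^N)$. Thus $\gamma=\beta$, $u_j=g_j$ and $k=\ell=n-m$.

We use Smirnov's basis $\{\omega_J\}$ of the weight subspace \cite[Section 6.1]{Tak}. It is defined by $\omega_J=v_J$ for the non-decreasing index $J$, and by
\[
\omega_{\dots,J_{j+1},J_j,\dots}(\dots,\beta_{j+1},\beta_j,\dots)=\check R_{j,j+1}(\beta_j-\beta_{j+1})\,\omega_J(\beta).
\]
For $1\le r\le N$ set
\[
L_{J,r}(y)=\prod_{j:\,J_j=N-r}(y-\beta_j),\qquad L_{J,r}[y,t]=\frac{L_{J,r}(y)-L_{J,r}(t)}{y-t}.
\]
Define polynomials $Q^{(1)}_J(y),\dots,Q^{(m-1)}_J(y)$ by
\begin{equation}\label{Q}
\begin{split}
\sum_{a=1}^{m-1}Q_J^{(a)}(y)\,t^{a-1}=\sum_{r=1}^N\ &\prod_{s<r}L_{J,s}(y)\prod_{s>r}L_{J,s}(y-\hbar)\\
&\times\big(L_{J,r}[y,t-r\hbar]-L_{J,r}[y-\hbar,t-r\hbar]\big).
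\end{split}
\end{equation}
For $1\le c\le n-1$ put
\begin{align*}
\rho_c(y)&=e^{\pi i(2c-n)y/p}\prod_{j=1}^ne^{\pi i\beta_j/p}\,\Gamma\Big(\frac{y-\beta_j}p\Big)\Gamma\Big(\frac{\beta_j+\hbar-y}p\Big),\\
\Phi&=e^{\pi i(n-1)\sum_j\beta_j/p}\prod_{i\ne j}\Gamma\Big(1+\frac{\beta_i-\beta_j-\hbar}p\Big).
\end{align*}
Let $\tilde C$ be a deformation of the real axis with $\beta_j-p\Z_{\ge0}$ above it and $\beta_j+\hbar+p\Z_{\ge0}$ below it. The functions $\rho_c$ decay exponentially along $\tilde C$.

\begin{thm}\label{dual}
For $1\le c_1<\dots<c_{m-1}\le n-1$, the function
\begin{equation}\label{dualsol}
\Psi_c=\Phi\sum_J\omega_J\prod_{i,j:\,J_i>J_j}\frac1{\beta_i-\beta_j}\ \det\Big[\int_{\tilde C}Q_J^{(a)}(y)\rho_{c_b}(y)\,dy\Big]_{a,b=1}^{m-1}
\end{equation}
is a singlet solution of (\ref{qKZ}) and (\ref{exch}). These functions span the same space as the solutions (\ref{sol}).
\end{thm}

\rem
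For $m=2$ the determinant is the single integral
\[
\hbar\int_{\tilde C}\sum_{r=1}^N\prod_{s<r}L_{J,s}(y)\prod_{s>r}L_{J,s}(y-\hbar)\,\rho_c(y)\,dy .
\]
It replaces a determinant of size $2N-3$ in Smirnov's formula.

\begin{proof}
We first construct solutions $Y_c$ of the system on $\wedge^\ell B$. Then we show that $T(Y_c)\doteq\Psi_c$.

\medskip\noindent\emph{Step 1: the dual integrals.}
Set $A(y)=\prod_j(y-\beta_j)$ and $h_j(y)=\prod_{i<j}(y-\beta_i)\prod_{i>j}(y-\beta_i-\hbar)$. A telescoping sum gives
\begin{equation}\label{kernel}
K(\alpha,y):=\frac{A(y)e_n(\alpha)-A(y-\hbar)}{y-\alpha}=-\hbar\sum_{j=1}^ng_j(\alpha)h_j(y).
\end{equation}
Put
\[
\xi_c(\alpha)=\int_{\tilde C}K(\alpha,y)\rho_c(y)\,dy=-\hbar\sum_j\tilde I_{c,j}\,g_j(\alpha),\qquad
\tilde I_{c,j}=\int_{\tilde C}h_j\rho_c\,dy .
\]
By the first expression in (\ref{kernel}), $\xi_c$ is symmetric in $\beta$.

For $\beta'=(\beta_n+p,\beta_1,\dots,\beta_{n-1})$, the functional equation of $\Gamma$ gives
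\[
\rho_c'h'_{j+1}=\rho_ch_j\quad(j<n),\qquad(\rho'_ch'_1)(y+p)=(\rho_ch_n)(y).
\]
Since $h_j(\beta_n+\hbar)=h_n(\beta_j)=0$ for $j<n$, the contours can be identified. So the $\tilde I_{c,j}$ are permuted cyclically under $\beta\to\beta'$.

For a polynomial $f$, shifting the contour by $p$ in $\int\rho_c(y)A(y-\hbar)f(y)\,dy$ gives
\begin{equation}\label{dualexact}
\int_{\tilde C}\rho_c(y)\big(A(y)f(y+p)-A(y-\hbar)f(y)\big)dy=0 .
\end{equation}
The polynomial in brackets has degree exactly $n-1+\deg f$. For $f=1$ it equals $\hbar\sum_jh_j$. Also, the $h_j$ form a basis of the polynomials of degree less than $n$. Hence a linear combination of the $\rho_c$ which is orthogonal to all $h_j$ is orthogonal to all polynomials, and it vanishes by Lemma \ref{moments} below. So the $n-1$ vectors $\tilde I_c$ form a basis of the hyperplane $\sum_j\tilde I_j=0$. Consequently $\xi_1,\dots,\xi_{n-1}$ and $D1=-\hbar\sum g_j$ form a basis of $\oplus_j\C g_j$.

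\medskip\noindent\emph{Step 2: solutions on $\wedge^\ell B$.}
Let $\Phi_1=\Phi/\prod_{i<j}(\beta_i-\beta_j-\hbar)$. For $\eta\in\wedge^\ell(\oplus_j\C g_j)$ set
\[
Y_c(\eta)=\Phi_1\,\frac{\eta\wedge\xi_{c_1}\wedge\dots\wedge\xi_{c_{m-1}}\wedge D1}{g_1\wedge\dots\wedge g_n}.
\]
This is a functional on $\wedge^\ell B^*$, that is, an element of $\wedge^\ell B$. By Step 1 the $Y_c$ form a basis of $\wedge^\ell B$.

Under $\beta_j\leftrightarrow\beta_{j+1}$, both $\Phi_1$ and $g_1\wedge\dots\wedge g_n$ are multiplied by $(\hbar-z)/(\hbar+z)$, where $z=\beta_j-\beta_{j+1}$. So the functional $Y_c$ is symmetric in $\beta$. Under $\beta\to\beta'$, $\Phi_1$ is multiplied by $(-1)^{n-1}$, the sign of the cyclic permutation. Thus the numbers $Y_c(g_{j_1}\wedge\dots\wedge g_{j_\ell})$ transform exactly as the minors $\det I_{j_a}[W_b]$ do.

It follows that $T(Y_c)$ is a singlet solution of (\ref{qKZ}). It satisfies (\ref{exch}) by Lemma \ref{wlem}. These solutions span the image of $T$.

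\medskip\noindent\emph{Step 3: one component.}
We have $\cF'=(\oplus_j\C g_j)\oplus(\oplus_{a=1}^{m-1}\C D\alpha^a)$, and $D\alpha^a=(a-m)p\,\alpha^{a-1}+\cdots$. By (\ref{ext}), in the top exterior power of $\cF'$,
\[
T(Y_c)_{J^0}\doteq\Phi_1\,\frac{U_{N-1}\wedge D1\wedge D\alpha\wedge\dots\wedge D\alpha^{m-1}\wedge\xi_{c_1}\wedge\dots\wedge\xi_{c_{m-1}}}{g_1\wedge\dots\wedge g_n\wedge1\wedge\alpha\wedge\dots\wedge\alpha^{m-2}} .
\]
By (\ref{tele}), $U_{N-1}\wedge D1\wedge\dots\wedge D\alpha^{m-1}=U_N$. So we may reduce the $\xi_c$ modulo all $D_r\alpha^a$ with $1\le r\le N$ and $a<m$. Modulo these functions,
\begin{equation}\label{reduce}
e_{rm}(\alpha)f(\alpha)\equiv f(\alpha-r\hbar)\qquad(\deg f<m).
\end{equation}

For $J^1=((N-1)^m,\dots,1^m,0^m)$ we have $L_{J^1,r}=L_r$. Put $\Pi_r=\prod_{s<r}L_s(y)\prod_{s>r}L_s(y-\hbar)$. Telescoping by blocks, and then using $D_rL_r=0$, we find
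\begin{align*}
K(\alpha,y)&=\sum_{r=1}^N\Pi_r\,\frac{L_r(y)e_{rm}(\alpha)-L_r(y-\hbar)e_{(r-1)m}(\alpha)}{y-\alpha}\\
&=\sum_{r=1}^N\Pi_r\Big(e_{rm}(\alpha)L_r[y,\alpha]-e_{(r-1)m}(\alpha)L_r[y-\hbar,\alpha-\hbar]\Big).
\end{align*}
By (\ref{reduce}) and (\ref{Q}), this is congruent to $\sum_aQ^{(a)}_{J^1}(y)\alpha^{a-1}$. Therefore
\[
\xi_c\equiv\sum_a\alpha^{a-1}\int_{\tilde C}Q^{(a)}_{J^1}\rho_c\,dy .
\]
It remains to compare $U_N$ with $g_1\wedge\dots\wedge g_n$ modulo polynomials. Taking the residue of (\ref{IK}) at $\alpha_j=\beta_j$, $1\le j\le n$, we see that their ratio is $\doteq\prod'_{i<j}(\beta_i-\beta_j-\hbar)$. Hence
\begin{equation}\label{comp}
T(Y_c)_{J^0}\doteq\Phi\prod_{J^1_i>J^1_j}\frac1{\beta_i-\beta_j-\hbar}\ \det\Big[\int_{\tilde C}Q^{(a)}_{J^1}\rho_{c_b}\,dy\Big].
\end{equation}

The $J^0$ and $J^1$ components of a singlet agree up to sign. By the triangularity of Smirnov's basis \cite[Section 8.1]{Tak}, $v_{J^1}$ occurs only in $\omega_{J^1}$, with coefficient $\prod_{J^1_i>J^1_j}(\beta_i-\beta_j)/(\beta_i-\beta_j-\hbar)$. So the right hand side of (\ref{comp}) is the $J^1$ component of $\Psi_c$. Both $\Psi_c$ and $T(Y_c)$ satisfy (\ref{exch}), and (\ref{inv}) gives $T(Y_c)\doteq\Psi_c$.
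\end{proof}

\section{Weights admitting a determinant formula}

In this section $N\ge3$, and we consider the equation in $V^{\otimes n}$. A \emph{determinant formula of weight $\lambda$} is an expression
\begin{equation}\label{detform}
\sigma(\beta)\,S(\beta)\big(I[W_1]\wedge\dots\wedge I[W_k]\big)
\end{equation}
which satisfies (\ref{qKZ}) and (\ref{exch}) for all cycles $W_a$ with constant coefficients. Here $k$ is arbitrary, $S\ne0$ is a rational function with values in ${\rm Hom}(\wedge^kB,\Sing_\lambda)$, and $\sigma\ne0$ is a meromorphic scalar function. The integrals $I$ are those of (\ref{onefold}), either for $l=(1,\dots,1)$ or for the conjugate choice $l=(N-1,\dots,N-1)$.

\begin{thm}\label{converse}
{\rm(i)} A determinant formula of weight $\lambda$ exists if and only if $\lambda$ satisfies {\rm(A)} or {\rm(A$^*$)}.

{\rm(ii)} Let $\lambda_1-\lambda_N\le1$. Then every determinant formula with $l=(1,\dots,1)$ and $\sigma=1$ has $k=n-\lambda_1$ and is a constant multiple of (\ref{T}).
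\end{thm}

The limit of (\ref{qKZ}) is the KZ equation
\begin{equation}\label{KZ}
\partial_i\psi=\frac1N\sum_{j\ne i}\frac{P_{ij}-1}{\beta_i-\beta_j}\,\psi .
\end{equation}
It makes sense on the irreducible $S_n$-module attached to any partition $\lambda$ of $n$. Let $\cK_\lambda$ be its monodromy representation of the braid group $\Br_n$. The generators $\tau_i$ satisfy $(\tau_i-1)(\tau_i+q)=0$, where $q=e^{-2\pi i/N}$.

For $l=(1,\dots,1)$ we have $\mathbb B=\cK_{(n-1,1)}$. Since $P_{ij}-1$ has rank one on $B$, we also have $\wedge^k\mathbb B=\cK_{(n-k,1^k)}$. By Lemma \ref{mono}, the composition factors of these representations are the $\wedge^j\mathbb B_0$. We say that they are \emph{of hook type}. They are pairwise non-isomorphic, since the proportion of eigenvalues of $\tau_1$ equal to $-q$ is $j/\dim\mathbb B_0$.

\begin{prop}\label{hook}
Let $\lambda$ be a partition of $n$ with at most $N$ rows.

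{\rm(i)} If $\cK_\lambda$ has a subrepresentation of hook type, then $\lambda$ satisfies {\rm(A)} or {\rm(A$^*$)}.

{\rm(ii)} If $\lambda_1-\lambda_N\le1$, then all non-zero homomorphisms $\wedge^k\mathbb B\to\cK_\lambda$, for all $k$, have the same irreducible image.
\end{prop}

The proof is in Section \ref{s83}.

\begin{proof}[Proof of Theorem \ref{converse}]
(i) Existence follows from (\ref{T}), Lemma \ref{nonzero} and conjugation. In the conjugate case the exchange relation holds up to a rational factor $f(z)$ with $f(z)f(-z)=1$. Such a factor has the form $\pm\prod_\nu(z_\nu-z)/(z_\nu+z)$. It is absorbed by including in $\sigma$ the product
\[
\prod_\nu\prod_{i<j}\Gamma\Big(\frac{\beta_i-\beta_j-z_\nu}p\Big)\Gamma\Big(1-\frac{\beta_i-\beta_j+z_\nu}p\Big).
\]
Remaining signs are absorbed by $\prod_{i<j}\sin(2\pi(\beta_i-\beta_j)/p)$ and $e^{\pi i\sum\beta_j/p}$.

Conversely, suppose that (\ref{detform}) is given. By Lemma \ref{periods}, $\sigma S$ intertwines the two difference systems and the two exchange relations. Hence shifts and permutations of $\beta$ multiply $\sigma$ by rational functions. For the shifts, these functions are $1+O(\varepsilon)$ at $\beta/\varepsilon$.

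Let $S_0$ be the leading term of $S$. Expanding as in Section \ref{s52}, we find a multivalued scalar function $\sigma_0$ such that $\sigma_0S_0$ maps solutions of the $k$-th exterior power of (\ref{GM}) to solutions of (\ref{KZ}). This map commutes with $\Br_n$ up to scalars. Thus $\cK_\lambda$ contains a non-zero quotient of $\wedge^k\mathbb B$, twisted by a character.

For the conjugate choice of $l$, the exponents $\mu_j$ change sign modulo $\Z$, so $\mathbb B_0$ is replaced by its dual up to a character (see Section \ref{s82}). In either case, therefore, $\cK_\lambda$ has a subrepresentation $M\cong\chi\otimes\wedge^j\mathbb B_0$, where $\chi$ is a character and $\mathbb B_0$ refers to $l=(1,\dots,1)$.

If $\dim M>1$, then $\{\chi(\tau_1),-q\chi(\tau_1)\}=\{1,-q\}$. Since $q^2\ne1$, this forces $\chi=1$. If $\dim M=1$, then $\tau_1$ acts by $1$ or $-q$. In both cases $M$ is of hook type, and Proposition \ref{hook}(i) applies.

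(ii) The representation $\wedge^k\mathbb B$ has a unique irreducible quotient. It is $\wedge^k\mathbb B$ if $N\nmid n$ or $k=0$, and $\wedge^{k-1}\mathbb B_0$ otherwise. Apply Proposition \ref{hook}(ii) to the leading terms $S_0$ and $T_0$. We get $k=n-\lambda_1$; here we use that $n-\lambda_1\ge2$ when $N\mid n$. By Schur's lemma, $S_0=cT_0$ for a constant $c$. If $S-cT$ were non-zero, the same argument would make its leading term a multiple of $T_0$, although it has lower degree. Hence $S=cT$.
\end{proof}

\section{Supplements and proofs}

\subsection{Weight functions and one-fold integrals}\label{s81}

\begin{proof}[Proof of Lemma \ref{wlem}]
The argument is a variant of the one given in \cite{Tak} for singlets. Fix two adjacent arguments $x,y$ of $G$. Relation (\ref{G1}) says that
\begin{equation}\label{split}
G=(x-y-\hbar)G^++G^-,\qquad PG^\pm=\pm G^\pm,
\end{equation}
with $G^\pm$ symmetric in $x,y$.

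Let us check (\ref{exch}) at the sites $t,t+1$, and put $z=\gamma_t-\gamma_{t+1}$. The functions $u_s$ with $s\ne t,t+1$ are symmetric in $\gamma_t,\gamma_{t+1}$. The pair $(u_t,u_{t+1})$ is transformed by the matrix
\[
\frac1{z+\hbar}\begin{pmatrix}\hbar&z\\z&\hbar\end{pmatrix}.
\]
This settles the cases $J_t=0$ or $J_{t+1}=0$.

If both entries are non-zero, use (\ref{split}). After skew-symmetrization $G^-$ is multiplied by $u_t\wedge u_{t+1}$. The exchange multiplies this by $(\hbar-z)/(\hbar+z)$, which is the value of $\check R(z)$ at $P=-1$. The coefficient of $G^+$ is
\[
e_{t-1}(x)e_{t-1}(y)(x-y)\,\frac{2xy-(\gamma_t+\gamma_{t+1}+\hbar)(x+y-\hbar)+2\gamma_t\gamma_{t+1}}{(x-\gamma_t)(x-\gamma_{t+1})(y-\gamma_t)(y-\gamma_{t+1})}.
\]
It is symmetric in $\gamma_t,\gamma_{t+1}$, as required at $P=1$.

For $r\ge2$, $E_rw=0$ follows from $E_rG=0$.

To prove (\ref{E1}), call the variables $x,y_1,\dots,y_{\ell-1}$. For $0\le t\le d$, let $c=\#\{a:t_a\le t\}$ and
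\[
Z_t=(-1)^ce_t(x)\prod_au_{t_a}(y_a)\,G_{\bar J_1,\dots,\bar J_c,1,\bar J_{c+1},\dots}(y_1,\dots,y_c,x,y_{c+1},\dots).
\]
If $J_t=0$, then $\Skew(Z_t-Z_{t-1})$ is $-\hbar$ times the component of $w$ with $J_t$ replaced by $1$.

If $J_t=\epsilon\ne0$, put $y=y_c$. Then $Z_t-Z_{t-1}$ is a function symmetric in $x,y$, multiplied by
\begin{multline*}
(x-\gamma_t-\hbar)G_{\epsilon,1}(y,x)+(x-\gamma_t)G_{1,\epsilon}(x,y)\\
=\hbar G^-_{1,\epsilon}-\hbar(x+y-2\gamma_t-\hbar)G^+_{1,\epsilon}.
\end{multline*}
This is also symmetric, so $\Skew(Z_t-Z_{t-1})=0$.

Summing over $t$, we get $-\hbar(E_1w)_J=\Skew(Z_d-Z_0)$. By (\ref{G2}) this is (\ref{E1}).
\end{proof}

\begin{lem}\label{moments}
Let $F$ be meromorphic. Suppose that in every horizontal strip it has finitely many poles and decays exponentially at both ends. If $\int F(\alpha)\alpha^a\,d\alpha=0$ for all $a\ge0$ along a deformation of the real axis, then $F=0$.
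\end{lem}

\begin{proof}
The function $\int F(\alpha)e^{it\alpha}d\alpha$ is holomorphic near the real $t$-axis and has zero Taylor series, so it vanishes. After a translation we may assume that $F$ has no real poles. Straightening the contour, we find that the Fourier transform of $F|_{\mathbb R}$ is an exponential polynomial. It tends to zero as $t\to\pm\infty$, so it is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{periods}]
By (\ref{stokes}), integration defines a pairing between $\cW_0$ and $\cF/D\C[\alpha]$. Both spaces have dimension $n-1$. By Lemma \ref{moments}, the pairing is perfect. Hence $I[\cW_0]=B_0$.

If $d=Nm$, take $W$ with $W(+\infty)\ne W(-\infty)$. By (\ref{stokes}) it pairs non-trivially with $D\alpha^m$. So $I$ is surjective in all cases, and its kernel has dimension two.

The function $\phi g_j$ has no poles below $C$. By the reflection formula for $\Gamma$, the function $\phi g_jW_*$ has no poles above $C$. Each is $O(|\alpha|^{-1-d/N})$ in the corresponding half plane. Hence $I[1]=I[W_*]=0$.
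\end{proof}

\subsection{Monodromy of the one-fold integrals}\label{s82}

We use the following classical facts \cite{DM,MS}. Let $n\ge3$ and $0<\mu_j<1$. Let $\mathbb H$ be the twisted homology of $\prod_j(\alpha-\beta_j)^{-\mu_j}$ on the sphere punctured at the branch points. Its dimension is $n-2$ if $\sum\mu_j\in\Z$, and $n-1$ otherwise. It is an irreducible representation of the pure braid group, and changing the signs of the exponents modulo $\Z$ gives the dual representation. The standard generator $A_{ij}$ acts on it with determinant $e^{-2\pi i(\mu_i+\mu_j)}$.

\begin{proof}[Proof of Lemma \ref{mono}]
For $n\le2$ there is nothing to prove, so let $n\ge3$.

The integrals of $\prod_i(\alpha-\beta_i)^{-\mu_i}\,d\alpha/(\alpha-\beta_j)$ solve (\ref{GM}). They do not all vanish: for real $\beta_1<\beta_2<\cdots$, take $j=3$ and integrate over $[\beta_1,\beta_2]$. Hence $\mathbb H$ embeds in $\mathbb B$.

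The residue of (\ref{GM}) along $\beta_i=\beta_j$ has rank one and trace $-(\mu_i+\mu_j)<0$. So $A_{ij}-1$ has rank at most one on $\mathbb B$, and $\det A_{ij}=e^{-2\pi i(\mu_i+\mu_j)}$. In particular the action on $\mathbb B/\mathbb H$ is trivial.

Because of the rank condition, $\wedge^kA_{ij}-1$ is the action of $A_{ij}-1$ on $\wedge^k\mathbb B$ as a derivation. So we may replace the group by the Lie algebra $\mathfrak g\subset{\rm Hom}(\mathbb B,\mathbb H)$ generated by the $A_{ij}-1$. We show that $\mathfrak g={\rm Hom}(\mathbb B,\mathbb H)$.

First restrict to $\mathbb H$; the argument here goes back to Kostant \cite{Ko}. Since not all $\mu_j$ equal $1/2$, there is a pair with $\mu_i+\mu_j\ne1$. So $\mathfrak g|_{\mathbb H}$ contains a rank one projector $\pi$. Write $\mathbb H=\C v\oplus\ker\pi$ with $\pi v=v$, and decompose $\mathfrak g|_{\mathbb H}$ under ${\rm ad}\,\pi$. The part of degree $-1$ is ${\rm Hom}(\C v,H')$ for some $H'\subset\ker\pi$. The subspace $\C v\oplus H'$ is invariant, so $H'=\ker\pi$. Dually, the part of degree $1$ is ${\rm Hom}(\ker\pi,\C v)$. Therefore $\mathfrak g|_{\mathbb H}=gl(\mathbb H)$.

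Now let $\mathbb H\ne\mathbb B$. The kernel of $\mathfrak g\to gl(\mathbb H)$ is either $0$ or ${\rm Hom}(\mathbb B/\mathbb H,\mathbb H)$. Suppose that it is $0$. Then the element of $\mathfrak g$ lying over the identity is central, and its kernel is a line of invariant vectors. So (\ref{GM}) has a non-zero rational solution $I$.

This solution is homogeneous of degree $-\sum\mu_j<0$, so it has a pole, say along $\beta_1=\beta_2$. The pole must be simple, and the residue is proportional to $(\mu_2,-\mu_1,0,\dots,0)$. By (\ref{GM}), the first component $f$ of the residue satisfies $\partial_3f=-\mu_3f/(\beta_3-\beta_1)$. No non-zero rational function satisfies this equation. This contradiction proves $\mathfrak g={\rm Hom}(\mathbb B,\mathbb H)$.

Under $gl(\mathbb H)$, the space $\wedge^k\mathbb B$ is either irreducible or the sum of two non-isomorphic irreducible modules $\wedge^k\mathbb H$ and $\wedge^{k-1}\mathbb H$. In the latter case ${\rm Hom}(\mathbb B/\mathbb H,\mathbb H)$ maps the second summand non-trivially to the first. This gives the lemma with $\mathbb H$ in place of $\mathbb B_0$. The case $k=1$ shows that $\mathbb B_0=\mathbb H$.
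\end{proof}

\subsection{Subrepresentations of hook type}\label{s83}

We prove Proposition \ref{hook}. Call $\lambda$ \emph{admissible} if it satisfies (A) or (A$^*$). For a box $\square$ in row $i$ and column $j$, let $c(\square)=j-i$ be its content.

The braid $t_n=\tau_{n-1}\cdots\tau_1^2\cdots\tau_{n-1}$ commutes with $\Br_{n-1}$. The operator $\sum_{j<n}P_{jn}$ acts by $c(\square)$ on the $S_{n-1}$-submodule of shape $\lambda-\square$. So the exponents of (\ref{KZ}) at $\beta_n=\infty$ are $(c(\square)-n+1)/N$. Filter the solutions by their growth as $\beta_n\to\infty$, and take leading coefficients. This gives the usual branching rule:

\begin{itemize}
\item[(B)] As a $\Br_{n-1}$-module, $\cK_\lambda$ has a filtration with quotients $\cK_{\lambda-\square}$, on which $t_n$ acts by the scalar $q^{n-1-c(\square)}$. The lowest removable box gives a submodule, and the highest one gives a quotient.
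\end{itemize}

In particular, all composition factors of the restriction of a representation of hook type are of hook type.

\begin{lem}\label{onedim}
If $\lambda$ has at most $N$ rows and $\cK_\lambda$ has a one-dimensional subrepresentation, then $\lambda=(n)$, or $\lambda=(1^N)$, or $\lambda_N=0$ and {\rm(A$^*$)} holds.
\end{lem}

\begin{proof}
Let $\psi$ span the subrepresentation. The exponents of (\ref{KZ}) along $\beta_i=\beta_j$ are $0$ and $-2/N\notin\Z$.

If the $\tau_i$ act by $1$, then $\psi$ is a polynomial. Its degree is the eigenvalue of $\frac1N\sum_{i<j}(P_{ij}-1)$, which is negative unless $\lambda=(n)$.

If the $\tau_i$ act by $-q$, then $F=\psi\prod_{i<j}(\beta_i-\beta_j)^{2/N}$ is a skew-invariant polynomial with values in $V^{\otimes n}$. Each of its components is skew-symmetric in some $\lambda_1$ variables. By skew-invariance, $\deg_{\beta_n}F\ge\lambda_1-1$. Let $\square$ be the box corresponding to the growth of $\psi$. Then $\deg_{\beta_n}F=(c(\square)+n-1)/N$, so
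\begin{equation}\label{ineq}
c(\square)\equiv1-n\pmod N,\qquad c(\square)+n-1\ge N(\lambda_1-1).
\end{equation}

We show by induction on $n$ that one of the last two alternatives holds. By (B), it holds for $\lambda-\square$. The case $\lambda-\square=(1^N)$ contradicts the congruence. So
\[
\lambda-\square=((b+1)^r,b^{N-1-r},0),\qquad 0\le r\le N-2,
\]
and $c(\square)\equiv b-r$. The congruence leaves only the rows $r+1$ and $N$ for $\square$. Row $r+1$ gives the last alternative. For row $N$, the inequality in (\ref{ineq}) gives $n\ge N\lambda_1$, whence $\lambda=(1^N)$.
\end{proof}

\begin{lem}\label{nonscalar}
If $N\nmid n$ and $M$ is of hook type with $\dim M>1$, then $t_n$ is not a scalar on $M$.
\end{lem}

\begin{proof}
We have $M=\wedge^j\mathbb B$ with $0<j<n-1$, so it suffices to treat $\mathbb B$. By (B), the eigenvalues of $t_n$ on $\mathbb B$ are $q$ and $q^n$.

Suppose that $t_n$ is a scalar. Then $q^{n-1}=1$ and $t_{n-1}=q\,\tau_{n-1}^{-2}$. So $t_{n-1}$ has at most one eigenvalue different from $q$. On the other hand, applying (B) twice shows that it has the eigenvalues $1$ and $q^{n-1}=1$. This is a contradiction.
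\end{proof}

\begin{proof}[Proof of Proposition \ref{hook}(i)]
We use induction on $n$. Suppose that $\lambda$ is not admissible and that $M\subset\cK_\lambda$ is of hook type.

By (B), a joint eigenvalue of $t_2,\dots,t_n$ on $M$ determines the multiset of contents modulo $N$. So this multiset is the same for $\lambda$ and for some hook $(n-j,1^j)$. Sum $[c(\square)]-[c(\square)-1]$ over all boxes, in the group ring of $\Z/N\Z$. We obtain
\[
\sum_{i=1}^N[\lambda_i-i]=\sum_{r\in\Z/N\Z}[r]+[n-j-1]-[-j-1].
\]
Thus at most one pair of the numbers $\lambda_i-i$ is congruent modulo $N$. If $N\mid n$, there is no such pair.

Suppose that $\lambda-\square$ satisfies (A). Then $\square$ is in row $2$ and $\lambda_2-\lambda_N=2$, so the rows $2,N$ form a congruent pair. Suppose that $\lambda-\square$ satisfies (A$^*$). Then $\square$ is in row $1$ and $\lambda_1-\lambda_{N-1}=2$, so the rows $1,N-1$ form a congruent pair. Hence at most one $\lambda-\square$ is admissible, and none is if $N\mid n$.

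By the induction hypothesis, $M$ contributes only to those quotients in (B) for which $\lambda-\square$ is admissible. So $N\nmid n$, and $M$ embeds in a single quotient. Then $t_n$ is a scalar on $M$, and $\dim M=1$ by Lemma \ref{nonscalar}. By Lemma \ref{onedim}, $\lambda$ is admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hook}(ii)]
Let $n'\le n$ and $N\nmid n'$. By (B), the composition factors of $\mathbb B$ over $\Br_{n'}$ are $\cK_{(n'-1,1)}$ and trivial ones. The full twist of $\Br_{n'}$ separates them, since it acts on the first by $q^{n'}\ne1$. As the $\tau_i$ are semisimple, $\mathbb B$ restricts to the direct sum of $\cK_{(n'-1,1)}$ and a trivial representation. Consequently:

\begin{itemize}
\item[(S)] For $N\nmid n'$, every subquotient of a direct sum of representations $\wedge^k\mathbb B$ restricts to $\Br_{n'}$ as a direct sum of representations of hook type.
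\end{itemize}

Let $\nu_n$ be the partition of $n$ with $\lambda_1-\lambda_N\le1$. For $N\nmid n$, let $M_n$ be the sum of all subrepresentations of hook type in $\cK_{\nu_n}$, and let $s_n$ be its length. We claim that $s_n\le1$. For $n<N$ this is clear, because $\cK_{\nu_n}$ is one-dimensional.

Let $n>N$. The diagram $\nu_n$ has two removable boxes. By (B), $\cK_{\nu_n}$ has a $\Br_{n-1}$-submodule on which $t_n$ is a scalar $\kappa$, with quotient $\cK_{\nu_{n-1}}$. By Lemma \ref{onedim}, $M_n$ has no one-dimensional summand. So by Lemma \ref{nonscalar}, $t_n-\kappa$ is non-zero on each irreducible summand, and $(t_n-\kappa)M_n$ has length at least $s_n$ over $\Br_{n-1}$. This module is a quotient of the image $M'$ of $M_n$ in $\cK_{\nu_{n-1}}$. Hence $M'$ has length at least $s_n$.

Put $n'=n-1$ if $N\nmid n-1$. Otherwise put $n'=n-2$; then $\nu_{n-1}$ is a rectangle, and $\cK_{\nu_{n-1}}$ restricts to $\cK_{\nu_{n'}}$. In both cases (S) gives $M'\subset M_{n'}$. So $s_n\le s_{n'}$, and the claim follows by induction.

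This proves the assertion for $N\nmid n$, since then $\wedge^k\mathbb B$ is irreducible. If $N\mid n$, then $\cK_{\nu_n}$ restricts to $\cK_{\nu_{n-1}}$. By (S), the image of every homomorphism $\wedge^k\mathbb B\to\cK_{\nu_n}$ lies in $M_{n-1}$. A non-zero image therefore equals $M_{n-1}$, which is irreducible already over $\Br_{n-1}$.
\end{proof}

\end{document}
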